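\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PT}{\mathbb{P}T}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Geodesics, conics and complete projective connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 53B10, 53C22}
\begin{abstract}
A projective connection on a compact surface is complete if and only if
its geodesics and its conics are complete. On compact surfaces, all
metrics of positive curvature and all Zoll metrics of nonnegative
curvature are projectively complete, but some Zoll metrics are not.
The geodesics of a normal projective connection on a surface are
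complete if they are all closed, and either they are embedded or the
surface is compact. Embedded closed geodesics force compactness, which
answers a question of LeBrun and Mason. In every higher dimension there
are Zoll metrics with projectively incomplete geodesics, which answers
a question of McKay.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A projective connection lets us roll a manifold on projective space.
Every curve in the manifold can be rolled out. The reverse can fail,
even on a compact manifold, because a short arc in projective space may
print an infinitely long curve on the manifold. The connection is
\emph{complete}, in the sense of Ehresmann \cite{Ehresmann}, if we can
roll forever along each orbit of each one-parameter group of projective
transformations. It is \emph{geodesically complete} if we can roll
forever along each line. A metric is \emph{projectively complete} if its
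normal projective connection is complete. A connection or a metric is
\emph{Zoll} if all of its geodesics are embedded circles.

The main theorem of McKay \cite{McKay} states that Zoll normal projective
connections on surfaces are complete. A second theorem states the same
for those induced by complete torsion-free affine connections with
positive, slowly decaying Ricci curvature. McKay asks whether the first
theorem holds in all dimensions. His arguments establish geodesic
completeness. In the Zoll case they do so on compact surfaces, since they
rest on LeBrun \& Mason \cite{LM1}. He then appeals to a lemma asserting
that the two kinds of completeness agree. Clifton \cite{Clifton}, and
recently Erickson \& McKay \cite{EM}, showed that the analogous notions
differ for affine geometries. We will see that they differ here too:
with Ehresmann's definition, which is the one adopted in \cite{McKay},
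both theorems are false (proposition~\ref{prop:Zoll2} and
example~\ref{ex:affine}).

So there are two tasks: to strengthen the theorem on geodesics, and to
find out when the connection itself is complete. We begin by weakening
the hypotheses on surfaces, and showing that the dimension cannot be
raised.

\begin{theorem}\label{thm:closed}
Take a normal projective connection on a surface, with all geodesics
closed. If either the geodesics are embedded or the surface is compact,
then the connection is geodesically complete. If the geodesics are
embedded, the surface is necessarily compact, so it is a sphere or a
projective plane.
\end{theorem}

\begin{theorem}\label{thm:Zoll}
For every $n\ge2$ there is a real analytic Zoll metric on $S^n$ which is
not projectively complete. For every $n\ge3$ there is one whose normal
projective connection is not even geodesically complete.
\end{theorem}

LeBrun \& Mason \cite[\S4]{LM2} posed the compactness of Zoll projective
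surfaces as an open problem, and solved it for flat connections. Our
central result identifies exactly what the geodesics miss. A
\emph{conic} in a surface is a curve which rolls out onto a conic of the
projective plane.

\begin{theorem}\label{thm:conics}
A projective connection on a compact surface, normal or not, is complete
if and only if all of its geodesics and all of its conics are complete.
Completeness is a $C^0$-open condition on the connection.
\end{theorem}

The criterion can be checked. It classifies the complete examples of
nonnegative curvature.

\begin{theorem}\label{thm:Gauss}
A Riemannian metric of Gauss curvature $K\ge0$ on a compact surface is
projectively complete if and only if there is no geodesic along which
$K$ vanishes identically. In particular it is projectively complete if
$K>0$, and also if it is Zoll.
\end{theorem}

\begin{theorem}\label{thm:Ricci}
A compact Riemannian manifold of dimension $n\ge2$ is projectively
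complete if all eigenvalues of its Ricci tensor lie within $\frac15$ of
$n-1$.
\end{theorem}

As far as we know, the only normal projective connections in dimension
$n\ge2$ whose completeness was previously secure come from Einstein
metrics of positive curvature, where projective rolling is just isometric
rolling on a round sphere. (McKay traces the Einstein case to an
announcement of Tanaka.)

We use the definitions of Kobayashi \& Nagano \cite{KN} and of
\cite{McKay}. Manifolds are smooth, connected and without boundary.
Completeness of a geodesic is always meant in the projective sense.

\section{Projective connections and rolling}
Let $G$ be the group of real $(n+1)\times(n+1)$ matrices of determinant
$\pm1$. It acts on the sphere $S^n$ of rays $[X]$ in $\R^{n+1}$. Let
$G_0$ be the stabilizer of the ray $[e_0]$. Passing to projective space
changes neither the Lie algebra $\mathfrak g$ nor the group $G_0$, so we
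may use the sphere as our model.

\begin{definition}
A \emph{projective connection} on an $n$-manifold $M$ is a Cartan
connection $\Omega$, valued in $\mathfrak g$, on a principal right
$G_0$-bundle $E\to M$. For $A\in\mathfrak g$, let $\vec A$ be the vector
field on $E$ with $\Omega(\vec A)=A$. The connection is \emph{complete}
if every $\vec A$ is complete.
\end{definition}

On $R=(E\times G)/G_0$, the equation $\Omega=g^{-1}dg$ defines a field of
$n$-planes. These project isomorphically to the tangent spaces of $M$,
and also to those of $S^n$. All of our curves are locally Lipschitz.

\begin{definition}
A \emph{rolling} is a curve in $R$ tangent almost everywhere to this
plane field. Its projection to $S^n$ is a \emph{development} of its
projection to $M$.
\end{definition}

By Carath\'eodory's uniqueness theorem, a rolling is determined by its
initial point and either one of its projections. The plane field is a
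connection on the principal $G$-bundle $R\to M$. So every curve $\gamma$
in $M$ has a development, unique up to the action of $G$. To find it,
lift $\gamma$ to a curve $q$ in $E$ and solve $g'=g\,\Omega(q')$. The
development is $[X]$, where $X=ge_0$. For instance, if $q(t)$ is a flow
line of $\vec A$, then $(q(t),ge^{tA})$ is a rolling for each $g\in G$.

Every normal projective connection is induced by a torsion-free affine
connection $\nabla$, which can be chosen to preserve a volume density.
The unimodular frames then form a subbundle of $E$, on which
\begin{equation}\label{eq:Omega}
\Omega=\begin{pmatrix}0&-(P\omega)^t\\ \omega&\Gamma\end{pmatrix},
\qquad P=\frac{\Ric}{n-1}.
\end{equation}
Here $\omega$ is the soldering form and $\Gamma$ the connection form of
$\nabla$; see \cite{BEG,KN}. Given a unimodular frame $v_1,\dots,v_n$
along a curve with velocity $u$, put $\hat v_i=ge_i$ and extend
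linearly. The equations of the development become
\begin{equation}\label{eq:dev}
X'=\hat u,\qquad (\hat v)'=\widehat{\nabla_uv}-P(u,v)X.
\end{equation}
On a Riemannian surface, take a unit speed curve of geodesic curvature
$\kappa$. Let $T,N\in\R^3$ be the images of its unit tangent and unit
normal. Then
\begin{equation}\label{eq:Frenet}
X'=T,\qquad T'=\kappa N-KX,\qquad N'=-\kappa T.
\end{equation}

\section{Geodesics and conics}
\begin{definition}
An \emph{oval} in $S^2$ is a component of the zero set of a nondegenerate
indefinite quadratic form. A \emph{geodesic} is a maximal connected
immersed curve which develops into a great circle. When $n=2$, a
\emph{conic} is one which develops into an oval. A geodesic or conic is
\emph{complete} if the development of its universal cover runs infinitely
often around the circle or oval, in both directions.
\end{definition}

Thus all geodesics (or all conics) are complete if and only if every
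compact arc of every great circle (or oval) lifts to a rolling from every
initial point.

\begin{lemma}\label{lem:necessary}
The geodesics and conics of a complete projective connection are
complete.
\end{lemma}
\begin{proof}
Great circles and ovals are orbits of one-parameter subgroups. So one
passing through $[ge_0]$ has the form $[ge^{tA}e_0]$, and the flow of
$\vec A$ lifts it for all time.
\end{proof}

Along a geodesic with affine parameter, equation~\eqref{eq:dev} says that
the components of $X$ solve
\begin{equation}\label{eq:Hill}
y''+P(u,u)\,y=0.
\end{equation}
Hence, as in \cite{McKay}, the geodesic is complete if and only if the
solutions of \eqref{eq:Hill} have zeros arbitrarily far toward both ends.

For the rest of this section $M$ is compact. We measure lengths in any
Riemannian metric on $M$, and in the round metric on $S^n$.

\begin{definition}
A curve in $M$ is \emph{compressed} if it has infinite length while its
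development has finite length. It is \emph{convex} if its development
meets almost every great hypersphere for at most $n$ values of the
parameter.
\end{definition}

\begin{lemma}\label{lem:compressed}
\begin{enumerate}
\item Suppose that a smooth path $[0,t_0]\to S^n$ lifts over $[0,t_0)$ to
a rolling with no limit at $t_0$. Then the rolling projects to a
compressed curve in $M$.
\item If the projective connection is incomplete, there is a compressed
curve with development $[e^{tA}e_0]$, $0\le t<t_0<\infty$. Its
restriction to $[t_1,t_0)$ is convex when $t_1$ is close to $t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A curve of finite length in $M$, parameterized by arc length, extends
to a closed interval. So does its horizontal lift to the principal bundle
$R$.

(2) Replacing $A$ by $-A$ if needed, take a flow line $q(t)$ of some
$\vec A$ with no limit at time $t_0$. The space $E\times G$ is the fiber
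product of $R$ and $G$ over $S^n$, and $e^{tA}$ converges. Therefore the
rolling $(q(t),e^{tA})$ has no limit in $R$, and (1) applies.

For linear forms $\lambda$, the functions $\lambda(e^{tA}e_0)$ all solve
one linear differential equation of order $n+1$, by the Cayley--Hamilton
theorem. On a short enough interval ending at $t_0$, no nonzero solution
has $n+1$ zeros. Otherwise, by Rolle's theorem, a limit of normalized
solutions would vanish at $t_0$ with its first $n$ derivatives. The
$\lambda$ giving the zero solution form a proper subspace.
\end{proof}

\begin{lemma}\label{lem:Crofton}
Every development of a convex curve has length at most $n\pi$. If $n=2$,
the length of each subarc of the development is at most $2\pi$ times the
diameter of that subarc.
\end{lemma}
\begin{proof}
By Crofton's formula \cite{Santalo}, length in $S^n$ is $\pi$ times the
average number of intersections with a great hypersphere. In $S^2$, the
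proportion of great circles which meet a disk of radius $r$ is at most
$r$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $n=2$, and let $Q\ne0$ be a quadratic form. Suppose either that $Q$
is degenerate and all geodesics are complete, or that $Q$ is
nondegenerate and all conics are complete. Then no compressed curve
develops into $\{Q=0\}$.
\end{lemma}
\begin{proof}
Each component $Z$ of $\{Q=0\}\subset S^2$ is a finite graph, possibly a
single point. Its edges are arcs of great circles in the first case and
of an oval in the second. Take a rolling whose development lies in $Z$
and has finite length. Starting from its initial point and lifting one
edge at a time, we map the universal covering tree $\tilde Z$ into $R$,
by a smooth rolling on each edge. The development lifts to a curve of
finite length in $\tilde Z$, which visits only finitely many edges. Its
image in $R$ therefore has finite length. By uniqueness, that image is
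the given rolling.
\end{proof}

\section{Positive Ricci curvature}
Positive Ricci curvature does not make an affine connection projectively
complete.

\begin{example}\label{ex:affine}
Let $\varphi,\theta$ be colatitude and longitude on $S^2$. Choose a
smooth function $\alpha(\varphi)$, equal to $-\cos\varphi$ near $0$ and
$\pi$, with $\alpha'>0$ on $(0,\pi)$, $\alpha(\pi/4)=\frac12$ and
$\alpha'(\pi/4)=\frac14$. Define a torsion-free connection by
\[
\nabla_{\partial_\varphi}\partial_\varphi=0,\qquad
\nabla_{\partial_\varphi}\partial_\theta=\cot\varphi\,\partial_\theta,\qquad
\nabla_{\partial_\theta}\partial_\theta=\alpha\sin\varphi\,\partial_\varphi .
\]
It is the round connection near the poles, and it preserves the round
area form. Its Ricci tensor $d\varphi^2+\alpha'\sin\varphi\,d\theta^2$ is
positive definite.

Along a geodesic, $c=\dot\theta\sin^2\varphi$ is constant. So is
$\dot\varphi^2+\dot\theta^2\sin^2\varphi+c^2V(\varphi)$, where $V$ is a
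bounded function with $V'=2(\alpha+\cos\varphi)/\sin^3\varphi$. Each
geodesic thus has bounded round speed, so $\nabla$ is complete as an
affine connection.

Along a parallel, parameterized by $\theta$, equation~\eqref{eq:dev}
gives $X'''=(\alpha\cos\varphi-\alpha'\sin\varphi)X'$. At $\varphi=\pi/4$
the coefficient is a positive number $\mu^2$, so
\[
X=X_0+e^{\mu\theta}X_1+e^{-\mu\theta}X_2 .
\]
The constant vectors $X_i$ form a basis, because $X,X',X''$ do. In this
basis the development lies on $x_1x_2=x_0^2$, and covers only an arc from
$[X_2]$ to $[X_1]$. The parallel is an incomplete conic. By
lemma~\ref{lem:necessary}, the normal projective connection is
incomplete.
\end{example}

\begin{proposition}\label{prop:pinch}
A compact Riemannian $n$-manifold is projectively complete if the
eigenvalues of $P$ lie in $[1-\epsilon,1+\epsilon]$ for some
$0<\epsilon<4/(3\pi n)$.
\end{proposition}
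\begin{proof}
If not, lemma~\ref{lem:compressed} gives a convex unit speed curve
defined on $[0,\infty)$. In a parallel orthonormal frame,
\eqref{eq:Omega} gives
\[
g'=gB,\qquad B=\begin{pmatrix}0&-(Pu)^t\\u&0\end{pmatrix},\qquad |u|=1.
\]
The symmetric part of $B$ has two eigenvalues $\pm\frac12|u-Pu|$, and the
others are zero. So it has norm at most $\epsilon/2$ both on $\R^{n+1}$
and on $\Lambda^2\R^{n+1}$. Choose the development with $g(s_0)=1$. By
Gronwall's inequality, the singular values of $g(s)$ on both spaces lie
between $e^{-\epsilon|s-s_0|/2}$ and $e^{\epsilon|s-s_0|/2}$. The
development therefore has speed
\[
\frac{|ge_0\wedge gu|}{|ge_0|^2}\ge e^{-3\epsilon|s-s_0|/2}.
\]
As $s_0\to\infty$, the integral of the right hand side over $[0,\infty)$
tends to $4/(3\epsilon)>n\pi$. This contradicts lemma~\ref{lem:Crofton}.
\end{proof}

Theorem~\ref{thm:Ricci} follows, since
$\frac1{5(n-1)}\le\frac2{5n}<\frac4{3\pi n}$.

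\section{Closed geodesics on surfaces}
In this section $M$ is a surface, possibly noncompact, with a normal
projective connection. To prove theorem~\ref{thm:closed} we may pass to a
double cover, so we assume that $M$ is oriented.

By a \emph{Jacobi field} we mean a solution of the linearized geodesic
equation, as a section of the normal bundle over the universal cover of
a geodesic. In a parallel trivialization of the normal bundle, the
equation is $y''+\Ric(u,u)y=0$. This is \eqref{eq:Hill}, a coincidence on
which McKay's argument also rests. Call a geodesic \emph{disconjugate} if
no nonzero Jacobi field has two zeros.

\begin{lemma}[after McKay \cite{McKay}]\label{lem:Sturm}
A closed geodesic which is not disconjugate is complete.
\end{lemma}
\begin{proof}
By Sturm's separation theorem, some compact interval contains a zero of
every Jacobi field. The same holds for each of its translates by deck
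transformations.
\end{proof}

\begin{lemma}\label{lem:Epstein}
If $M$ is compact and all geodesics are closed, then none is
disconjugate.
\end{lemma}
\begin{proof}
Epstein \cite{Epstein} proved that if all orbits of a smooth flow on a
compact orientable $3$-manifold are circles, then they are the orbits of
a circle action. Apply this to the geodesic foliation of the bundle of
oriented tangent lines; compare \cite{LM1}. The return map of each orbit
has finite order. So all Jacobi fields are periodic, and one which
vanishes once vanishes infinitely often.
\end{proof}

This proves theorem~\ref{thm:closed} for compact surfaces. For the rest
of the section, assume instead that the connection is Zoll.

Two distinct geodesics can only meet transversally, and then we say that
they \emph{cross}. Write $C_j\to C$ if some tangent lines of the
geodesics $C_j$ converge to a tangent line of the geodesic $C$. Every
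compact arc of the universal cover of $C$ is then a smooth limit of
geodesic arcs along the $C_j$. So if $C$ crosses a geodesic $B$, then
$C_j$ crosses $B$ for large $j$. If the $C_j$ are disconjugate, then so
is $C$, because simple zeros persist under perturbation.

Near any geodesic $C$ we can take coordinates
$(x,y)\in\R/\mathbb Z\times(-1,1)$ with $C=\{y=0\}$. Geodesic arcs close
to $C$ are graphs of solutions of an equation
\begin{equation}\label{eq:graph}
y''=\Phi(x,y,y'),
\end{equation}
with $\Phi$ of period $1$ in $x$. Since no geodesic crosses itself,
\begin{equation}\label{eq:close}
y(x+1)=y(x)\text{ for one }x\quad\Longrightarrow\quad y\text{ has period }1.
\end{equation}

\begin{lemma}\label{lem:band}
Every disconjugate geodesic $C$ is the middle leaf $C_0$ of an embedded
closed annulus foliated by disconjugate geodesics $C_a$, $|a|\le\delta$.
Every other geodesic which meets the interior of this annulus crosses
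$C$.
\end{lemma}
\begin{proof}
Let $Y(x;a,b)$ solve \eqref{eq:graph} with value $a$ and slope $b$ at
$x=0$. Disconjugacy gives $\partial_bY(1;0,0)\ne0$. So there is a smooth
function $b(a)$ with $b(0)=0$ and $Y(1;a,b(a))=a$. By \eqref{eq:close},
$y_a(x)=Y(x;a,b(a))$ has period $1$. Let $C_a$ be its graph.

The Jacobi field $\partial_ay_a$ is periodic, and equals $1$ at $x=0$.
For $a=0$ it has no zero, since one zero would give infinitely many. It
is therefore positive for all small $a$. So the $C_a$ foliate an annulus,
and they are disconjugate by Sturm's separation theorem.

Any other geodesic is transverse to the leaves, so $a$ is strictly
monotone along it while it stays in the annulus. It is a closed curve, so
if it meets the interior it must pass from one boundary circle to the
other.
\end{proof}

\begin{lemma}\label{lem:none}
No geodesic is disconjugate.
\end{lemma}
\begin{proof}
Suppose otherwise. By Zorn's lemma there is a maximal family $\mathcal F$
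of pairwise disjoint disconjugate geodesics. Let $U\ne\emptyset$ be its
union.

Take $C\in\mathcal F$, with the annulus of lemma~\ref{lem:band}. A member
of $\mathcal F$ which meets the interior of the annulus does not cross
$C$, so it is a leaf. By maximality, all leaves $C_a$ with $|a|<\delta$
belong to $\mathcal F$. Hence $U$ is open.

Through any point of $\bar U$ passes a limit $C$ of members of
$\mathcal F$. It is disconjugate and crosses no member of $\mathcal F$.
By maximality, $C\in\mathcal F$. Hence $U$ is closed, and $U=M$.

The annuli now exhibit $M$ as a circle bundle, with geodesic fibers, over
a line or a circle. Over a line, a geodesic other than a fiber is
everywhere transverse to the fibers, so it cannot close up. Over a
circle, $M$ is compact, contradicting lemma~\ref{lem:Epstein}.
\end{proof}

\begin{lemma}\label{lem:compact}
The surface $M$ is compact.
\end{lemma}
\begin{proof}
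Take any geodesic $C$. By lemma~\ref{lem:none}, the linearization of
\eqref{eq:graph} has a nonzero solution with two zeros in some interval
$(0,k)$. A solution $y$ of \eqref{eq:graph} with small initial data
exists on $[0,k+1]$. The difference $y(x+1)-y(x)$ solves a linear second
order equation whose coefficients are uniformly close, on $[0,k]$, to
those of the linearization. That equation also has a nonzero solution
with two zeros. By Sturm's theorem the difference vanishes somewhere,
and by \eqref{eq:close}, $y$ has period $1$.

So the geodesic foliation of $\PT M$ has compact leaves with trivial
holonomy. It is therefore a circle bundle $\PT M\to\Lambda$ over a
connected surface. The geodesics which meet $C$ form a compact set
$\Lambda_C\subset\Lambda$, the image of $\PT M|_C$. By transversality,
$\Lambda_C\setminus\{C\}$ is open. It is also nonempty and closed in the
connected surface $\Lambda\setminus\{C\}$. Hence $\Lambda=\Lambda_C$ is
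compact, and so are $\PT M$ and $M$.
\end{proof}

LeBrun \& Mason \cite{LM1} proved that a compact surface with a Zoll
projective structure is a sphere or a projective plane. With
lemmas~\ref{lem:Sturm}, \ref{lem:none} and \ref{lem:compact}, this
finishes the proof of theorem~\ref{thm:closed}.

\section{Incomplete Zoll metrics}
Take a smooth odd function $f:[-1,1]\to(-1,1)$ with $f(1)=0$. Let $z$ be
the height function on $S^n$, and put $w=1+f(z)$ and $r=\sqrt{1-z^2}$.
The metric
\begin{equation}\label{eq:metric}
\frac{w^2}{r^2}\,dz^2+r^2\,ds^2_{S^{n-1}}
\end{equation}
is a smooth Zoll metric on $S^n$. This is due to Zoll for $n=2$ and to
Weinstein for $n\ge3$; see Besse \cite[4.16, 4.41]{Besse}. It differs
from the round metric by $(w^2-1)r^{-2}dz^2$, so it is real analytic when
$f$ is. The sectional curvatures of planes containing the meridian
direction, and of planes perpendicular to it, are respectively
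\[
K=\frac1w\,\frac{d}{dz}\Bigl(\frac zw\Bigr),\qquad
L=\frac{1-z^2/w^2}{r^2}.
\]

\begin{proposition}\label{prop:Zoll2}
For $n=2$ and $f(z)=\frac12(1-z^2)\sin4\pi z$, the metric
\eqref{eq:metric} is not projectively complete.
\end{proposition}
\begin{proof}
On a parallel, $K$ and $\kappa$ are constant, with
$\kappa^2=z^2/(wr)^2$. So \eqref{eq:Frenet} gives
$X'''=-(K+\kappa^2)X'$. At $z=\frac12$ we have $w=1$, $dw/dz=3\pi/2$ and
$\kappa\ne0$, and
\[
K+\kappa^2=\frac1{w^2r^2}-\frac z{w^3}\frac{dw}{dz}
=\frac43-\frac{3\pi}4<0 .
\]
Exactly as in example~\ref{ex:affine}, this parallel is an incomplete
conic.
\end{proof}

In higher dimensions, the coefficient in \eqref{eq:Hill} is an average of
the coefficients of several Jacobi equations. Each of these equations
oscillates, but the averaged one need not.

\begin{proposition}\label{prop:Zolln}
For each $n\ge3$ there is a polynomial $f$ for which the metric
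\eqref{eq:metric} has an incomplete geodesic.
\end{proposition}
\begin{proof}
Take a unit speed geodesic with Clairaut constant $\frac35$. Along it
$w^2\dot z^2=\frac{16}{25}-z^2$, so we can write $z=\frac45\sin\phi$ with
$ds=w\,d\phi$. In this proof, primes denote $d/d\phi$. The squared sine
of the angle between the geodesic and the meridian is
$\sigma=9/(25r^2)$. The Jacobi operator has the eigenvalue $K$ once and
the eigenvalue $(1-\sigma)K+\sigma L$ with multiplicity $n-2$. Hence
\[
k:=P(u,u)=(1-\beta\sigma)K+\beta\sigma L,\qquad
\beta=\frac{n-2}{n-1}\in(0,1).
\]
We will choose $f$ so that
\[
I(y)=\int_0^{2\pi}\Bigl(\frac{y'^2}{w}-kwy^2\Bigr)d\phi>0
\]
for all nonzero $2\pi$-periodic functions $y$. Then the least periodic
eigenvalue $\lambda$ of $-d^2/ds^2-k$ is positive. Its eigenfunction is a
positive solution of $d^2y/ds^2+(k+\lambda)y=0$. By Sturm's comparison
theorem, no nonzero solution of \eqref{eq:Hill} has two zeros, so the
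geodesic is incomplete. The condition $\lambda>0$ is $C^1$-open in $f$.
So it is enough to find a smooth $f$, and then approximate $f/(1-z^2)$ by
odd polynomials.

Suppose that $f$ vanishes near $z=\pm\frac45$. Put $m=1/w-1$ and
$\tau=\tan\phi$. Then
\begin{gather*}
Kw=1+m+\tau m',\qquad Lw=1+\frac{f-z^2m}{r^2},\\
\frac{z^2}{r^2}=(1-\sigma)\tau^2,\qquad
\tau\sigma'=2\sigma(1-\sigma)\tau^2 .
\end{gather*}
Substitute into $I$, integrate the term containing $m'$ by parts, and
complete the square:
\begin{equation}\label{eq:index}
\begin{split}
I(y)={}&\int(y'^2-y^2)-\int\frac{\beta\sigma f}{r^2}\,y^2\\
&+\int m\Bigl[\bigl(y'+(1-\beta\sigma)\tau y\bigr)^2
+\beta(1-\beta)\sigma^2\tau^2y^2\Bigr].
\end{split}
\end{equation}

For large $j$, choose a smooth function $\psi_j(z)$ with $0\le\psi_j<1$.
Require that it equal $1-j^{-2}$ within distance $1/j$ of
$\{\frac13,-\frac12\}$, and vanish beyond distance $2/j$. Let
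$f_j(z)=\psi_j(-z)-\psi_j(z)$. As a function of $\phi$, $f_j$ is
supported in a union $S_j$ of eight intervals shrinking to points. On
$S_j$, $|\tau|$ is bounded above and away from zero, uniformly in $j$.
We have $m_j>-\frac12$ everywhere. Let $\Sigma$ be the set of the four
angles $\phi$ at which $z\in\{\frac13,-\frac12\}$. Then $m_j=j^2-1$ on an
interval of length at least $2/j$ around each point of $\Sigma$.

Suppose that no $f_j$ works. Choose $y_j$ with $\max|y_j|=1$ and
$I(y_j)\le0$ for $f=f_j$. Where $m_j\ge0$, drop the first square in the
bracket in \eqref{eq:index}. Where $m_j<0$, estimate it by
$(a+b)^2\le\frac32a^2+3b^2$. With constants $c,C>0$ independent of $j$,
we obtain
\[
\int_{S_j^c}y_j'^2+\frac14\int_{S_j}y_j'^2
+c\int\max(m_j,0)\,y_j^2\le\int y_j^2+C|S_j| .
\]
So the $y_j$ are bounded in $H^1$. A subsequence converges uniformly, and
weakly in $H^1$, to some $y$ with $\max|y|=1$. The third term on the left
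forces $y=0$ on $\Sigma$. Lower semicontinuity, applied outside
arbitrarily small neighborhoods of the eight points, gives
$\int y'^2\le\int y^2$.

But $\Sigma$ has one point in each open quadrant, so it cuts the circle
into arcs shorter than $\pi$. Wirtinger's inequality on these arcs gives
$\int y'^2>\int y^2$, a contradiction.
\end{proof}

Propositions~\ref{prop:Zoll2} and \ref{prop:Zolln}, with
lemma~\ref{lem:necessary}, prove theorem~\ref{thm:Zoll}.

\section{Projective connections on compact surfaces}
Let $M$ be a compact surface. We will follow a compressed curve toward
its end and take a limit, to obtain one which develops into a conic or
into lines.

Fix a reduction $F\subset E$ to the maximal compact subgroup
$\operatorname{O}(2)\subset G_0$, and a principal connection on $F$. We
lift curves horizontally to the compact manifold $F$. For projective
connections on $E$, write $\Omega_j\to\Omega$ for uniform convergence on
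compact sets. This is the $C^0$ topology of theorem~\ref{thm:conics}.

\begin{lemma}\label{lem:limit}
Suppose that $\Omega_j\to\Omega$. Let $\gamma_j:[0,\infty)\to M$ be unit
speed curves, convex for $\Omega_j$, with lifts $q_j$ to $F$. Let
$g_j'=g_j\,\Omega_j(q_j')$ and $g_j(0)=1$. Then a subsequence of
$(q_j,g_j)$ converges locally uniformly to a rolling $(q,g)$ for
$\Omega$, whose projection $\gamma$ to $M$ is compressed.
\end{lemma}
\begin{proof}
The $q_j'$ and the $\Omega_j(q_j')$ are uniformly bounded. The
Arzel\`a--Ascoli theorem gives a locally Lipschitz limit $(q,g)$. In
local coordinates, $q_j'\to q'$ weak-$*$ in $L^\infty$. So we can pass to
the limit in $g_j(s)=1+\int_0^sg_j\,\Omega_j(q_j')$, and $(q,g)$ is a
rolling. By lemma~\ref{lem:Crofton} and lower semicontinuity of length,
its development has length at most $2\pi$.

For $s_0\le s\le s_0+1$, the matrices $g_j(s_0)^{-1}g_j(s)$ lie in a
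compact set independent of $j$ and $s_0$. So on this interval the
development $[g_j(s_0)^{-1}g_j(s)e_0]$ has speed at least $1/C$, and its
limit has speed at most $C|\gamma'|$, where $C$ is independent of $j$ and
$s_0$. By lemma~\ref{lem:Crofton} these developments have diameter at
least $1/(2\pi C)$, and hence so does their limit. Therefore $\gamma$ has
length at least $1/(2\pi C^2)$ on every unit interval.
\end{proof}

\begin{proposition}\label{prop:limit}
Suppose that $\Omega_j\to\Omega$ and that every $\Omega_j$ is incomplete.
Then $\Omega$ has a compressed curve which develops into the zero set of
a nonzero quadratic form.
\end{proposition}
\begin{proof}
Given six vectors in $\R^3$, write $[abc]$ for the determinant of the
vectors numbered $a,b,c$, and put
\[
D_1=[123][145][246][356],\qquad D_2=[124][135][236][456].
\]
It is classical that $D_1-D_2$ is, up to sign, the determinant of the
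$6\times6$ matrix of quadratic monomials in the six vectors; see
Sturmfels \cite[\S3.4]{Sturmfels}. The ratio $D_1/D_2$ is unchanged by
linear transformations, and by rescaling any of the vectors.

Fix $j$, and take the compressed curve of lemma~\ref{lem:compressed}(2)
for $\Omega_j$. Its development is the immersed curve $[c(t)]$, with
$c(t)=e^{tA}e_0$. The determinant $W=\det(c,c',c'')$ is constant. If
$W=0$, then $c$ lies in a plane, and $D_1=D_2=0$ for any six of its
points. If $W\ne0$, then as three distinct parameters tend to $t_0$,
\[
\frac{\det(c(t_1),c(t_2),c(t_3))}{(t_2-t_1)(t_3-t_1)(t_3-t_2)}
\longrightarrow\frac W2 .
\]
The same twelve pairs of indices occur within the brackets of $D_1$ as
within those of $D_2$, namely all pairs except $16$, $25$ and $34$. So
$D_1/D_2\to1$ as six distinct parameters tend to $t_0$. In either case we
can choose a convex terminal segment $\gamma_j$ of the compressed curve,
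so that any six points of any development of it satisfy
\[
|D_1-D_2|\le|D_2|/j .
\]

Parameterize $\gamma_j$ by arc length on $[0,\infty)$, and apply
lemma~\ref{lem:limit}. The limit is compressed, and any six of the
vectors $X(s)=g(s)e_0$ satisfy $D_1=D_2$. So the tensors
$X(s)\otimes X(s)$ span a proper subspace of the six dimensional space
$\operatorname{Sym}^2\R^3$. A nonzero quadratic form annihilates that
subspace.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:conics}]
If $\Omega$ is complete, then so are its geodesics and conics, by
lemma~\ref{lem:necessary}. Suppose conversely that its geodesics and
conics are complete. By lemma~\ref{lem:tree} and
proposition~\ref{prop:limit}, $\Omega$ is not a limit of incomplete
projective connections. So every connection in some neighborhood of
$\Omega$ is complete, including $\Omega$ itself.
\end{proof}

\section{Nonnegative Gauss curvature}
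\begin{proposition}\label{prop:Gauss}
On a compact Riemannian surface with $K\ge0$, if all geodesics are
complete, then all conics are complete.
\end{proposition}
\begin{proof}
Suppose that some conic is incomplete. By
lemma~\ref{lem:compressed}(1), one of its ends is a unit speed curve
$\gamma:[0,\infty)\to M$ whose development runs along an oval and
converges. After dropping an initial segment, we can choose linear
coordinates $x_0,x_1,x_2$ on $\R^3$ in which
\[
X=x\,\bigl(1,p,\tfrac12p^2\bigr),\qquad x>0,\quad p'>0,\quad p\to\infty .
\]
In particular $\gamma$ is convex. By \eqref{eq:Frenet}, $\det(X,T,N)$ is
constant. We make it $1$ by scaling the coordinates and choosing the sign
of the normal. Put $\chi=xp'$, so that
\[
\kappa=\det(X,X',X'')=\chi^3 .
\]

\emph{The equations of a conic.}
Let $\lambda=x_1-px_0$ and $\ell=x_2-px_1+\frac12p^2x_0$. These are
linear forms depending on $s$. Define $\xi,\eta,b$ by the table of values
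\[
\begin{array}{c|ccc}
 &X&T&N\\ \hline
x_0&x&x\xi&x\eta\\
\lambda&0&\chi&b\\
\ell&0&0&1/(x\chi)
\end{array}
\]
in which the last entry is forced by $\det(X,T,N)=1$. From
\eqref{eq:Frenet} and $\lambda'=-p'x_0$ we find $x'=x\xi$ and
\begin{equation}\label{eq:system}
\begin{aligned}
\chi'&=\kappa b-\chi\xi,&\qquad \xi'&=\kappa\eta-K-\xi^2,\\
b'&=-\kappa\chi-\chi\eta,&\qquad \eta'&=-\kappa\xi-\xi\eta .
\end{aligned}
\end{equation}
The oval lies in the zero set of the fixed quadratic form
$Q=x_1^2-2x_0x_2=\lambda^2-2x_0\ell$. The matrix $Q_s$ of $Q$ in the
basis $X(s),T(s),N(s)$ has determinant $-1$. Among its entries are
\begin{equation}\label{eq:entries}
\begin{aligned}
Q(X,N)&=-1/\chi,&\qquad Q(T,N)&=\chi b-\xi/\chi,\\
Q(T,T)&=\chi^2,&\qquad Q(N,N)&=b^2-2\eta/\chi .
\end{aligned}
\end{equation}

\emph{Bounds.}
We claim that $Q_s$ is bounded. Otherwise $\|Q_{s_j}\|\to\infty$ along
some sequence, and we can assume that $Q_{s_j}/\|Q_{s_j}\|$ converges. The
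limit $Q_\infty$ is nonzero and degenerate. Apply lemma~\ref{lem:limit}
to the curves $\gamma(s_j+\cdot)$, with $F$ the orthonormal frame bundle
and each lift starting at the Frenet frame. The $j$th development is
$X(s_j+\cdot)$ written in the basis $X(s_j),T(s_j),N(s_j)$, so it lies in
$\{Q_{s_j}=0\}$. In the limit we get a compressed curve developing into
$\{Q_\infty=0\}$. This contradicts lemma~\ref{lem:tree}, and proves the
claim.

By \eqref{eq:entries}, $\chi$ and $\kappa$ are bounded above and away
from zero. Moreover $\eta=\frac12\chi b^2+O(1)$, so that
$b'=-\frac12\chi^2b^2+O(1)$. Thus $b'\le-cb^2$, for some $c>0$, whenever
$|b|$ is large. This bounds $b$ above. It also bounds $b$ below, since a
large negative value would send $b$ to $-\infty$ in finite time. By
\eqref{eq:entries} again, $\xi$ and $\eta$ are bounded.

\emph{Convexity.}
Write $(\chi,b)=\rho\,(\cos\theta,\sin\theta)$ with $\rho>0$ and
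$|\theta|<\pi/2$. Then $\rho$ is bounded, and $\cos\theta$ is bounded
away from zero. Put
\[
H=-\xi\cos\theta-\eta\sin\theta,\qquad J=\xi\sin\theta-\eta\cos\theta .
\]
Equations~\eqref{eq:system} give
\begin{equation}\label{eq:polar}
\rho'=\chi H,\qquad H'+\xi H=(K+J^2)\cos\theta,\qquad
\theta'=J\cos\theta-\kappa .
\end{equation}
Hence $d\rho/dp=xH$ and $(xH)'=x(K+J^2)\cos\theta\ge0$. So $\rho$ is a
convex function of $p$, bounded as $p\to\infty$. It is therefore
nonincreasing, that is, $H\le0$.

The first equation of \eqref{eq:polar} now gives
$\int_0^\infty|H|\,ds<\infty$. Since $H$ and $\xi$ are bounded, the
second gives $\int_0^\infty J^2\,ds<\infty$. By the Cauchy--Schwarz
inequality, the third gives
\[
\theta(s)-\theta(0)\le C\sqrt s-s\inf\kappa\longrightarrow-\infty .
\]
This contradicts $|\theta|<\pi/2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Gauss}]
By theorem~\ref{thm:conics} and proposition~\ref{prop:Gauss}, the metric
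is projectively complete if and only if all of its geodesics are
complete. For Zoll metrics they are, by theorem~\ref{thm:closed}.

If $K$ vanishes along a geodesic, then $y=1$ solves \eqref{eq:Hill}, and
the geodesic is incomplete. Conversely, on one end of an incomplete
geodesic $\gamma$, the equation $y''+Ky=0$ has a positive solution on
$[0,\infty)$. This solution is concave and positive, so $y'\ge0$. From
$(y'/y)'\le-K$ we get $\int_0^\infty K\,ds<\infty$. Then $K$ vanishes
identically along any limit of the geodesics $\gamma(s_j+\cdot)$ as
$s_j\to\infty$.
\end{proof}

\begin{example}
Let $f$ be as in proposition~\ref{prop:Zoll2}, and consider the Zoll
metrics on $S^2$ given by $tf$, for $0\le t\le1$. Their curvature has the
sign of $1+t(f-z\,df/dz)$. So there is a number $t_*\in(0,1)$ such that
$K\ge0$ everywhere if and only if $t\le t_*$. For those $t$ the metric is
projectively complete, by theorem~\ref{thm:Gauss}. By \eqref{eq:Omega},
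the normal projective connection varies continuously with $t$. So by
theorem~\ref{thm:conics} the metric is still projectively complete for
$t$ slightly larger than $t_*$, where its curvature changes sign. At
$t=1$ it is not. The geodesics are complete throughout the family.
\end{example}

\section{Conclusions}
Closed geodesics control the projective parameter only in dimension two,
and even there they do not control the conics. Three questions remain
open here. We do not know whether a noncompact surface can have all
geodesics closed, if they may cross themselves. We do not know whether
every compact Riemannian manifold of positive Ricci curvature and
dimension at least three is projectively complete;
example~\ref{ex:affine} shows that a proof would have to use the metric.
Finally, theorem~\ref{thm:conics} suggests asking whether completeness on
a compact $n$-manifold can be tested on the rational normal curves of
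degrees $1,\dots,n$.

\end{document}
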